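\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Xpi}{\cX^{(\pi)}}
\newcommand{\Yeps}{\cY^{(\varepsilon)}}
\newcommand{\Bpi}{\bbB^{(\pi)}}
\newcommand{\Bt}{\widetilde{\cB}^{(\pi)}}
\newcommand{\Mt}{\mathbb{M}^{(2)}}
\newcommand{\hip}[2]{\langle #1,#2\rangle_H}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
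\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title[A short proof of the covariance equation]
{A short proof of the covariance equation for parabolic stochastic
partial differential equations with multiplicative L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchner, Lang, and Larsson identified the second moment and the covariance of
a parabolic stochastic partial differential equation with affine multiplicative
L\'evy noise as the unique solutions of variational problems on projective and
injective tensor product spaces. A short proof of their theorem is given, under
weaker assumptions. The whole trajectory is represented by one It\^o integral,
and the operator of the variational problem is written as the product of an
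injective operator and the identity minus a strict contraction.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The covariance function of a random evolution records how its fluctuations at
two different times are related. For linear equations it can be found without
sampling, because it solves a deterministic equation. Lang, Larsson, and
Schwab~\cite{LLS} derived such an equation for parabolic problems with additive
Wiener noise. Kirchner, Lang, and Larsson~\cite{KLL} treated affine
multiplicative L\'evy noise. Their main result
\cite[Theorems~4.1, 4.2, and~5.5]{KLL} says that the second moment lies in a
projective tensor product space, that it solves a space-time variational problem
with test functions from an injective tensor product space, and that there is no
other solution if the multiplicative part of the noise is small. The proof passes
through spatial regularity of the solution, continuity estimates for each of
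several tensor operators, an inf-sup bound, and the duality of the two tensor
norms. Kirchner~\cite{K} later removed the smallness condition by means of
semigroup theory on tensor product spaces and positive semidefinite functionals.

Here we obtain all of these statements from a single family of operators. Let
$J_s\varphi$ be the solution of the deterministic equation that is switched on at
time~$s$ with the value~$\varphi$. A one-line computation bounds its energy, and
one integration by parts shows that the parabolic bilinear form sends it to
evaluation at time~$s$. With these two facts, the trajectory of the solution
becomes one It\^o integral in the energy space, which gives both the regularity of
the second moment and its equation. The same two facts show that the operator of
this equation is
\[
   \Bpi(\Id-K),
\]
where $\Bpi$ is the tensor square of the parabolic operator and $K$ is an explicit
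integral of tensors built from~$J_s$. The first factor is injective, and $K$ has
norm at most $1/2$ once an exponential weight is put on the time axis. This is the
uniqueness proof. None of the tools listed in the previous paragraph is needed, and
we drop the smallness condition as well as three of the five conditions in
\cite[Assumption~2.1]{KLL}. The outside results we use are the basic properties of
the It\^o integral, the existence of the mild solution, and the time continuity of
the test functions. Tensor duality enters only in a supplement on arbitrary
right-hand sides, which is not part of the theorem in~\cite{KLL}.

The individual devices are known. Exponentially weighted norms go back to
Bielecki~\cite{B}. They were applied in~\cite{KLP} to an integral equation for the
covariance at a single time under additive noise, and in~\cite{ALPS} to a Lyapunov
equation under multiplicative noise. Regarding a stochastic convolution as an
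element of a space of trajectories is familiar from stochastic maximal
regularity~\cite{NVW}, and mild and space-time weak solutions are linked by the
stochastic Fubini theorem in~\cite{LM}. Our contribution is to combine them in the
factorization above, which shortens the proof. Well-posedness without smallness is
due to~\cite{K}.

Section~\ref{section:spde} fixes the setting, and Section~\ref{section:aux}
introduces $J_s$ and establishes the factorization. The main result of~\cite{KLL}
is contained in Theorems~\ref{thm:regular} and~\ref{thm:moment} of
Section~\ref{section:moment} and Theorem~\ref{thm:unique} of
Section~\ref{section:exuni}. The equation for the covariance is deduced in
Section~\ref{section:covariance}.

\section{The stochastic partial differential equation}\label{section:spde}

This section describes the equation and lists what we need from stochastic
integration.

Let $U$ and $H$ be real separable Hilbert spaces and $\bbT:=[0,T]$ with
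$0<T<\infty$. Let $A$ be a self-adjoint, positive definite operator in $H$ with
compact inverse. It has an orthonormal eigenbasis $(e_n)$ with eigenvalues
$0<\lambda_1\le\lambda_2\le\dots$, and the semigroup generated by $-A$ is given by
$S(t)e_n=e^{-\lambda_nt}e_n$. We put $V:=\mathcal{D}(A^{1/2})$ with
$\|\varphi\|_V:=\|A^{1/2}\varphi\|_H$. In the Gelfand triple
$V\subset H\subset V^*$, the operator $A$ extends to an isometry of $V$ onto $V^*$.

Let $L$ be a $U$-valued, square-integrable L\'evy process with mean zero and
covariance operator $Q$ on a complete filtered probability space
$(\Omega,\mathcal{A},(\cF_t),\mathbb{P})$. It is adapted, and $L(t)-L(s)$ is
independent of $\cF_s$ for $t>s$. The space $\cH:=Q^{1/2}U$ carries the norm
$\|Q^{-1/2}\cdot\|_U$. We fix the orthonormal basis $(z_j)$ of $\cH$ obtained by
multiplying orthonormal eigenvectors of $Q$ by the square roots of their positive
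eigenvalues. The symbols $\cL$ and $\cL_2$ stand for bounded and Hilbert--Schmidt
operators.

For a separable Hilbert space $E$, let $\cN(E)$ be the space of predictable
processes in $L^2(\Omega\times\bbT;\cL_2(\cH;E))$. By~\cite[Chapter~8]{PZ}, the
It\^o integral $\cI(\Phi):=\int_0^T\Phi(s)\,\rd L(s)$ is a linear isometry from
$\cN(E)$ into $L^2(\Omega;E)$, and
\begin{equation}\label{eq:ito}
   \bbE[\cI(\Phi)\mid\cF_0]=0,\qquad P\,\cI(\Phi)=\cI(P\Phi)
\end{equation}
for every bounded linear map $P$ from $E$ to another separable Hilbert space.

The equation under study is
\begin{equation}\label{eq:spde}
   \rd X(t)+AX(t)\,\rd t=G(X(t))\,\rd L(t),\quad t\in\bbT,\qquad X(0)=X_0 .
\end{equation}

\begin{assumption}\label{ass}
\begin{enumerate}
\item $X_0\in L^2(\Omega;H)$ is $\cF_0$-measurable.
\item $G(\varphi)=G_1(\varphi)+G_2$, where $G_1\in\cL(H;\cL_2(\cH;H))$ and
      $G_2\in\cL_2(\cH;H)$.
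\end{enumerate}
\end{assumption}

These are the first two of the five conditions in \cite[Assumption~2.1]{KLL}.

\begin{definition}
A mild solution of~\eqref{eq:spde} is a predictable $H$-valued process $X$ with
$\sup_{t\in\bbT}\bbE\|X(t)\|_H^2<\infty$ such that, for each $t\in\bbT$, almost
surely
\begin{equation}\label{eq:mild}
   X(t)=S(t)X_0+\int_0^tS(t-s)G(X(s))\,\rd L(s).
\end{equation}
\end{definition}

Under Assumption~\ref{ass} a mild solution exists and is unique up to
modification \cite[Theorem~9.29]{PZ}. From now on $X$ denotes this solution.

\section{Auxiliary results}\label{section:aux}

We first set up the trial and test spaces. We then prove the two properties of
$J_s$ and use them to construct the noise term of the variational problem.

\subsection{Tensor product spaces}

For a Hilbert space $E$, let $E^{(\pi)}$ and $E^{(\varepsilon)}$ be the completions
of the algebraic tensor product $E\otimes E$ in the projective and injective norms
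\[
   \|u\|_\pi:=\inf\Bigl\{\sum_k\|x_k\|\,\|y_k\|:u=\sum_kx_k\otimes y_k\Bigr\},
   \qquad
   \|u\|_\varepsilon:=\sup_{\|g\|_{E'},\,\|h\|_{E'}\le1}|(g\otimes h)(u)| .
\]
Elementary tensors span a dense subspace of both, so identities between bounded
linear maps need only be checked on them. Two facts follow directly from the
definitions.
\begin{itemize}
\item[(P)] A bounded bilinear map $b$ from $E\times E$ to a Banach space induces a
  unique operator on $E^{(\pi)}$ with $x\otimes y\mapsto b(x,y)$, of norm at most
  $\|b\|$.
\item[(I)] For $g,h\in E'$, the functional $g\otimes h$ is bounded on
  $E^{(\varepsilon)}$, of norm at most $\|g\|\,\|h\|$.
\end{itemize}
Since $\|x\otimes y\|_\pi\le\|x\|\,\|y\|$, every $Y\in L^2(\Omega;E)$ has a second
moment $\Mt Y:=\bbE[Y\otimes Y]$, defined as a Bochner integral in $E^{(\pi)}$.
Its covariance is $\cov(Y):=\Mt Y-\bbE Y\otimes\bbE Y$.

As in~\cite{KLL}, we work with
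\[
   \cW:=L^2(\bbT;H),\quad \cX:=L^2(\bbT;V),\quad
   \cY:=\{v\in\cX\cap H^1(\bbT;V^*):v(T)=0\},
\]
where $\|v\|_\cY^2:=\|v\|_\cX^2+\|\partial_tv\|_{L^2(\bbT;V^*)}^2$. Elements of
$\cY$ are continuous with values in $H$ \cite[\S XVIII.1]{DL}. The parabolic
bilinear form
\[
   \cB(x,v):=\int_0^T{}_V\langle x(t),(-\partial_t+A)v(t)\rangle_{V^*}\,\rd t
\]
is bounded on $\cX\times\cY$. By (I) and (P), there is a unique bounded operator
$\Bpi\colon\Xpi\to(\Yeps)'$ with
\[
   \Bpi(x\otimes y)(v_1\otimes v_2)=\cB(x,v_1)\,\cB(y,v_2).
\]

\begin{lemma}\label{lem:injective}
The operator $\Bpi$ is injective.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(w_i)$ of $\cX$ whose members have the form
$w_i=g\,e_n$ with $g\in L^2(\bbT)$. For such a member, the function
\[
   v_i(t):=\lambda_n\int_t^Te^{-\lambda_n(r-t)}g(r)\,\rd r\;e_n
\]
belongs to $\cY$ and solves $(-\partial_t+A)v_i=Aw_i$. Hence
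$\cB(x,v_i)=\langle x,w_i\rangle_\cX$. With $P_N$ the orthogonal projection onto
the span of $w_1,\dots,w_N$, it follows that
\[
   (P_N\otimes P_N)u=\sum_{i,k\le N}\Bpi(u)(v_i\otimes v_k)\;w_i\otimes w_k
\]
for elementary tensors $u$, and so for all $u\in\Xpi$. The operators
$P_N\otimes P_N$ have norm at most one by~(P) and converge to the identity on
elementary tensors, hence on all of $\Xpi$. Thus $\Bpi u=0$ forces $u=0$.
\end{proof}

\subsection{The response to an impulse}

For $s,t\in\bbT$ and $\varphi\in H$ let
\[
   (J_s\varphi)(t):=\begin{cases}S(t-s)\varphi,&t\ge s,\\0,&t<s.\end{cases}
\]
For $\mu\ge0$ we equip $\cX$ with the equivalent Hilbert norm given by
\[
   \|x\|_\mu^2:=\int_0^Te^{-2\mu t}\bigl(\|x(t)\|_V^2+\mu\|x(t)\|_H^2\bigr)\,\rd t ,
\]
so that $\|\cdot\|_0=\|\cdot\|_\cX$. The projective norm built from it is an
equivalent norm on $\Xpi$, which we denote by $\|\cdot\|_{\pi,\mu}$.

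\begin{lemma}\label{lem:J}
For $s\in\bbT$, $\varphi\in H$, $\mu\ge0$, and $v\in\cY$ we have
$J_s\varphi\in\cX$ and
\begin{align}
   \|J_s\varphi\|_\mu^2&\le\tfrac12\,e^{-2\mu s}\|\varphi\|_H^2,\label{eq:energy}\\
   \cB(J_s\varphi,v)&=\hip{\varphi}{v(s)}.\label{eq:evaluate}
\end{align}
\end{lemma}

\begin{proof}
Expansion in the eigenbasis gives
\[
   \|J_s\varphi\|_\mu^2
   =e^{-2\mu s}\sum_n\hip{\varphi}{e_n}^2
     \int_0^{T-s}(\lambda_n+\mu)\,e^{-2(\lambda_n+\mu)r}\,\rd r ,
\]
and each integral is at most $1/2$. Both sides of~\eqref{eq:evaluate} are
therefore continuous in $\varphi$, so we may take $\varphi=e_n$. The function
$a:=\hip{e_n}{v}$ lies in $H^1(\bbT)$ and vanishes at $T$, whence
\[
   \cB(J_se_n,v)=\int_s^Te^{-\lambda_n(t-s)}\bigl(-a'(t)+\lambda_na(t)\bigr)\,\rd t
   =a(s).\qedhere
\]
\end{proof}

The map $s\mapsto J_se_n\in\cX$ is continuous by dominated convergence. By the
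uniform bound~\eqref{eq:energy} and the density of finite rank operators,
$(s,B)\mapsto J_sB$ is then continuous from $\bbT\times\cL_2(\cH;H)$ to
$\cL_2(\cH;\cX)$. Consequently $s\mapsto J_s\Phi(s)$ is measurable, or predictable,
whenever $\Phi$ is.

\subsection{The diagonal trace and the multiplicative noise}

For functions $\Phi,\Psi\in L^2(\bbT;\cL_2(\cH;H))$ we define
\[
   \kappa(\Phi,\Psi):=\sum_j\int_0^TJ_s\Phi(s)z_j\otimes J_s\Psi(s)z_j\,\rd s .
\]
By~\eqref{eq:energy} and the Cauchy--Schwarz inequality in $(j,s)$, the sum and the
integrals converge absolutely in $\Xpi$, and
\begin{equation}\label{eq:kappa}
   \|\kappa(\Phi,\Psi)\|_{\pi,\mu}\le\tfrac12\,|\Phi|_\mu\,|\Psi|_\mu,
   \qquad
   |\Phi|_\mu^2:=\int_0^Te^{-2\mu s}\|\Phi(s)\|_{\cL_2(\cH;H)}^2\,\rd s .
\end{equation}
Thus $\Delta(\Phi,\Psi):=\Bpi\kappa(\Phi,\Psi)$ is a bounded bilinear map into
$(\Yeps)'$. Likewise, $R_{0,0}:=\Bpi(J_0\otimes J_0)$ is bounded from $H^{(\pi)}$
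to $(\Yeps)'$. By~\eqref{eq:evaluate},
\begin{align}
   \Delta(\Phi,\Psi)(v_1\otimes v_2)
     &=\sum_j\int_0^T\hip{\Phi(s)z_j}{v_1(s)}\hip{\Psi(s)z_j}{v_2(s)}\,\rd s,
     \label{eq:Delta}\\
   R_{0,0}(\varphi\otimes\psi)(v_1\otimes v_2)
     &=\hip{\varphi}{v_1(0)}\hip{\psi}{v_2(0)}.\label{eq:R}
\end{align}
Below, $G_1(x)$ denotes the function $s\mapsto G_1(x(s))$, and $G_2$ is regarded as
a constant function.

\begin{proposition}\label{prop:factor}
Let $G_1\in\cL(V;\cL_2(\cH;H))$. There is exactly one bounded bilinear form $\Bt$
on $\Xpi\times\Yeps$ such that, for $x,y\in\cX$,
\begin{equation}\label{eq:form}
   \Bt(x\otimes y,\cdot)=\Bpi(x\otimes y)-\Delta(G_1(x),G_1(y)).
\end{equation}
It is given by
\begin{equation}\label{eq:factor}
   \Bt(u,\cdot)=\Bpi(u-Ku),\qquad u\in\Xpi,
\end{equation}
where $K\in\cL(\Xpi;\Xpi)$ is determined by
$K(x\otimes y)=\kappa(G_1(x),G_1(y))$.
\end{proposition}

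\begin{proof}
The operator $K$ exists by~\eqref{eq:kappa} and~(P). The form~\eqref{eq:factor} is
bounded and satisfies~\eqref{eq:form} by the definition of $\Delta$. It is the only
such form by density.
\end{proof}

\begin{remark}
In~\cite{KLL}, the functional~\eqref{eq:Delta} is written as
$T_\delta((\Phi\otimes\Psi)q)$, where $q=\sum_jz_j\otimes z_j$ is the covariance
kernel and $T_\delta$ is the diagonal trace operator. Formulas
\eqref{eq:Delta}--\eqref{eq:form} agree on elementary tensors with the definitions
given there. By continuity, the variational problems below are exactly those
of~\cite{KLL}.
\end{remark}

\section{The second moment}\label{section:moment}

We now read the mild formula as one identity in $\cX$. The equation for the second
moment is obtained by testing this identity twice and multiplying.

\begin{theorem}\label{thm:regular}
Under Assumption~\ref{ass}, we have $X\in L^2(\Omega;\cX)$ and
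\begin{equation}\label{eq:path}
   X=J_0X_0+\int_0^TJ_sG(X(s))\,\rd L(s)
\end{equation}
almost surely, with an $\cX$-valued It\^o integral. In particular, $\Mt X\in\Xpi$,
and the mean is $m:=\bbE X=J_0\bbE X_0\in\cX$.
\end{theorem}

\begin{proof}
The process $\Phi:=G(X)$ belongs to $\cN(H)$. By~\eqref{eq:energy}, the integrand
in~\eqref{eq:path} belongs to $\cN(\cX)$, so the right-hand side is an element $Z$
of $L^2(\Omega;\cX)$.

That $X=Z$ is an instance of the stochastic Fubini theorem, which we verify
directly. Fix $w\in C(\bbT;H)$. For $t\in\bbT$ define $\Psi_t\in\cN(\bbR)$ by
$\Psi_t(s)z:=\hip{(J_s\Phi(s)z)(t)}{w(t)}$. Then~\eqref{eq:mild} gives
\[
   \hip{X(t)}{w(t)}=\hip{(J_0X_0)(t)}{w(t)}+\cI(\Psi_t).
\]
By dominated convergence, $t\mapsto\Psi_t$ is continuous into $\cN(\bbR)$. Its
integral over $\bbT$ is the process whose value at time $s$ is
$z\mapsto\langle J_s\Phi(s)z,w\rangle_\cW$. The bounded operator $\cI$ commutes
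with this integral. Integrating the last display over $t$ and
using~\eqref{eq:ito}, we find $\langle X,w\rangle_\cW=\langle Z,w\rangle_\cW$
almost surely. Countably many such $w$ are dense in $\cW$, so $X=Z$ almost surely.
\end{proof}

\begin{theorem}\label{thm:moment}
Under Assumption~\ref{ass}, the second moment $\Mt X$ is a solution of
\begin{equation}\label{eq:problem}
   u\in\Xpi:\qquad\Bt(u,v)=f(v)\quad\forall v\in\Yeps,
\end{equation}
where
\[
   f:=R_{0,0}(\Mt X_0)+\Delta(G_1(m),G_2)+\Delta(G_2,G_1(m))+\Delta(G_2,G_2).
\]
\end{theorem}

\begin{proof}
Let $v_1,v_2\in\cY$ and $v:=v_1\otimes v_2$. Apply the bounded functional
$\cB(\cdot,v_i)$ to~\eqref{eq:path}. By~\eqref{eq:ito} and~\eqref{eq:evaluate},
\[
   \cB(X,v_i)=\hip{X_0}{v_i(0)}+\cI(\Theta_i),
   \qquad\Theta_i(s)z:=\hip{G(X(s))z}{v_i(s)} .
\]
Multiply the identities for $i=1,2$ and take expectations. The two mixed terms
vanish by~\eqref{eq:ito}. The It\^o isometry and~\eqref{eq:Delta} give
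$\bbE[\cI(\Theta_1)\cI(\Theta_2)]=\bbE[\Delta(G(X),G(X))v]$. With~\eqref{eq:R} we
arrive at
\[
   \bbE[\Bpi(X\otimes X)v]=R_{0,0}(\Mt X_0)v+\bbE[\Delta(G(X),G(X))v].
\]
Insert $G(X)=G_1(X)+G_2$, expand, and move the term that is quadratic in $X$ to the
left. By~\eqref{eq:form} the left-hand side becomes
$\bbE[\Bt(X\otimes X,v)]=\Bt(\Mt X,v)$. Since $\bbE X=m$, the right-hand side
becomes $f(v)$. The identity extends to all $v\in\Yeps$ by linearity and
continuity.
\end{proof}

\section{Existence and uniqueness}\label{section:exuni}

It remains to show that~\eqref{eq:problem} has no other solution. All that we need
from $G_1\in\cL(V;\cL_2(\cH;H))$ is the usual stochastic parabolicity condition,
cf.~\cite{BV}: for some $\theta\in[0,2)$ and $\mu\ge0$,
\begin{equation}\label{eq:parabolic}
   \|G_1(\varphi)\|_{\cL_2(\cH;H)}^2
   \le\theta\bigl(\|\varphi\|_V^2+\mu\|\varphi\|_H^2\bigr)
   \qquad\forall\varphi\in V .
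\end{equation}
Under Assumption~\ref{ass} this always holds, with $\theta=1$ and
$\mu=\|G_1\|_{\cL(H;\cL_2(\cH;H))}^2$. It also follows, with $\theta=1$ and
$\mu=0$, from the hypothesis $\|G_1\|_{\cL(V;\cL_2(\cH;H))}<1$ of
\cite[Theorem~5.5]{KLL}.

\begin{theorem}\label{thm:unique}
If \eqref{eq:parabolic} holds, then for every $\ell\in(\Yeps)'$ the problem
\begin{equation}\label{eq:general}
   u\in\Xpi:\qquad\Bt(u,v)=\ell(v)\quad\forall v\in\Yeps
\end{equation}
has at most one solution. In particular, under Assumption~\ref{ass}, $\Mt X$ is the
unique solution of~\eqref{eq:problem}.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:parabolic} gives $|G_1(x)|_\mu^2\le\theta\|x\|_\mu^2$. Hence
$\|K(x\otimes y)\|_{\pi,\mu}\le\frac\theta2\|x\|_\mu\|y\|_\mu$ by~\eqref{eq:kappa},
and (P) yields
\begin{equation}\label{eq:contraction}
   \|Ku\|_{\pi,\mu}\le\tfrac\theta2\,\|u\|_{\pi,\mu}\qquad\forall u\in\Xpi .
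\end{equation}
If $\Bt(u,\cdot)=0$, then $u=Ku$ by~\eqref{eq:factor} and
Lemma~\ref{lem:injective}. As $\theta<2$, this implies $u=0$.
\end{proof}

This completes the proof of the main result of~\cite{KLL}. The factorization also
gives solvability and stability for arbitrary data, as in the well-posedness result
of~\cite{K}. For this supplement we use Schatten's theorem~\cite{S} that the trace
class is the dual of the compact operators. In tensor form it says that, for a
Hilbert space $E$, the pairing
$(x\otimes y,x'\otimes y')\mapsto\langle x,x'\rangle_E\langle y,y'\rangle_E$
identifies $E^{(\pi)}$ isometrically with $(E^{(\varepsilon)})'$.

\begin{proposition}\label{prop:stable}
If \eqref{eq:parabolic} holds, then \eqref{eq:general} has a solution for every
$\ell\in(\Yeps)'$, and
\[
   \|u\|_{\Xpi}\le\frac{2}{2-\theta}\Bigl(1+\frac{\mu}{\lambda_1}\Bigr)e^{2\mu T}\,
   \|\ell\|_{(\Yeps)'} .
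\]
\end{proposition}

\begin{proof}
As in \cite[Lemma~5.3]{KLL}, consider the bounded operator $C\colon\cY\to\cX$,
$Cv:=v-A^{-1}\partial_tv$. It satisfies $\cB(x,v)=\langle x,Cv\rangle_\cX$. Using
$\frac{\rd}{\rd t}\|v\|_H^2=2\,{}_V\langle v,\partial_tv\rangle_{V^*}$ and
$v(T)=0$, we get $\|Cv\|_\cX^2=\|v\|_\cY^2+\|v(0)\|_H^2$. The range of $C$ is thus
closed, and it contains the basis $(w_i)$ from the proof of
Lemma~\ref{lem:injective}. So $C$ is invertible with $\|C^{-1}\|\le1$.

It follows that $\ell\circ(C^{-1}\otimes C^{-1})$ is a functional on
$\cX^{(\varepsilon)}$ of norm at most $\|\ell\|$. Schatten's theorem represents it
by some $u_0\in\Xpi$, which means that $\Bpi u_0=\ell$ and
$\|u_0\|_\pi\le\|\ell\|$. By~\eqref{eq:factor} and~\eqref{eq:contraction},
$u:=\sum_{n\ge0}K^nu_0$ solves~\eqref{eq:general}, and
$\|u\|_{\pi,\mu}\le\frac{2}{2-\theta}\|u_0\|_{\pi,\mu}$. Finally,
$e^{-2\mu T}\|\cdot\|_\pi\le\|\cdot\|_{\pi,\mu}\le(1+\mu/\lambda_1)\|\cdot\|_\pi$,
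because the same inequalities hold between $\|\cdot\|_\cX^2$ and
$\|\cdot\|_\mu^2$.
\end{proof}

\section{From the second moment to the covariance}\label{section:covariance}

Subtracting the contribution of the mean gives the corresponding statement for the
covariance, \cite[Theorem~6.1]{KLL}, again under Assumption~\ref{ass} alone.

\begin{theorem}\label{thm:covariance}
Under Assumption~\ref{ass}, the covariance $\cov(X)$ is the unique solution of
\[
   u\in\Xpi:\qquad
   \Bt(u,v)=R_{0,0}(\cov(X_0))v+\Delta(G(m),G(m))v\quad\forall v\in\Yeps .
\]
\end{theorem}

\begin{proof}
Since $m=J_0\bbE X_0$, formula~\eqref{eq:form} and the definition of $R_{0,0}$ give
\[
   \Bt(m\otimes m,\cdot)=R_{0,0}(\bbE X_0\otimes\bbE X_0)-\Delta(G_1(m),G_1(m)).
\]
Subtract this from $\Bt(\Mt X,\cdot)=f$. The four terms involving $\Delta$ add up
to $\Delta(G(m),G(m))$. Uniqueness follows from Theorem~\ref{thm:unique}.
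\end{proof}

\end{document}
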